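\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
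\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Radially deformed Fourier kernels]{Radially deformed Fourier kernels and their exact growth for all reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie, {\O}rsted, Somberg and Sou\v{c}ek attached a Fourier transform to a three-parameter family of realizations of $\mathfrak{osp}(1|2)$ by Dunkl operators, and computed its kernel when $c=2/a-1$. We give a contour integral for the kernel on the whole range $a>0$, $b\in\mR$, $c>-1$. We then determine its exact order of growth or decay, for every reflection group and every multiplicity function $k\geq0$. The exponent is read off from the arrangement of mirrors. The same proof gives the exact order of the $(k,a)$-generalized Fourier kernel of Ben Sa\"id, Kobayashi and {\O}rsted. For both kernels this yields a necessary and sufficient condition for boundedness.
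\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourier transform on $\mR^m$ is an exponential of the harmonic oscillator $\Delta-r^2$, where $r=|x|$. It can therefore be deformed together with the Lie algebra $\mathfrak{sl}_2$ generated by $\Delta$ and $r^2$. Replacing $\Delta$ by the Dunkl Laplacian $\Delta_k$ gives the Dunkl transform. The pair $r^{2-a}\Delta_k$, $r^a$ gives the $(k,a)$-generalized Fourier transform of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO}, whose kernel is denoted by $B_{k,a}$.

De Bie, {\O}rsted, Somberg and Sou\v{c}ek \cite{DOSS} found the counterpart in Clifford analysis. With $\cD_k$ the Dunkl Dirac operator, $\ux$ the vector variable and $\mE$ the Euler operator, they showed that
\[
\dD=r^{1-\frac a2}\cD_k+b\,r^{-\frac a2-1}\ux+c\,r^{-\frac a2-1}\ux\,\mE
\qquad\text{and}\qquad r^{\frac a2-1}\ux
\]
generate $\mathfrak{osp}(1|2)$, and they defined an associated Fourier transform $\cF_{\dD}$. For $c=2/a-1$ they expressed its kernel through the Dunkl kernel. They asked for the kernel at other values of the parameters.

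Later work on $\cF_{\dD}$ concerns the case $k=0$, where one can reduce to $a=2$, $b=0$. A Bessel series for the kernel was found in \cite{DOSS2}. When $1/(1+c)$ is an odd integer, closed formulas in even dimensions were given in \cite{DDE}, and Laplace domain and Mittag-Leffler formulas in all dimensions in \cite{DY}.

For the scalar kernel $B_{k,a}$ a basic question is whether it is bounded. Gorbachev, Ivanov and Tikhonov \cite{GIT} answered it for $m=1$. They also showed that $\sup|B_{k,a}|>1$ when $m\geq2$, $a>1$ and $a\neq2$. De Bie, Lian and Maes \cite{DLM} found that $B_{0,4}$ is unbounded in even dimensions $m\geq4$. The closest earlier result is due to Taira and Tamori \cite{TT}, who estimated the underlying Bessel--Gegenbauer series by stationary phase. Their estimates give a polynomial bound for all $k$ and $a$, and boundedness for $a\leq1$. Taira \cite{Ta} proved optimality results for the analogous series on cones over round spheres. These estimates depend on $k$ only through the Dunkl dimension, and so they do not see the geometry of the root system.

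Our aim is to find the kernel of $\cF_{\dD}$ for all parameters, and the exact size of both kernels. Put
\begin{equation}\label{params}
\beta=\frac{2}{a(1+c)},\qquad \lambda=\frac{m-2}{2}+\sum_{\alpha\in R_+}k_\alpha,\qquad \nu=\beta\lambda+\frac{\beta-1}{2}.
\end{equation}
For $x,y$ on the unit sphere $\mS$ define
\[
d(x,y)=\sum_{\alpha\in R_+:\ \ip{\alpha}{x}\ip{\alpha}{y}=0}k_\alpha,\qquad \gamma_*=\max_{x\in\mS}d(x,x).
\]
Thus $d(x,y)$ is the total multiplicity of the mirrors that contain $x$ or $y$. The exponent that governs the problem is
\begin{equation}\label{defq}
q(\beta)=\begin{cases}
\dfrac{m-2}{2}+\max\{d(x,y):x,y\in\mS,\ \ip{x}{y}>\cos\beta\pi\},&0<\beta\leq1,\\[2mm]
m-2+2\gamma_*,&\beta>1.
\end{cases}
\end{equation}
In Theorem \ref{thmKernel} we show that, apart from a constant and a power of $|x||y|$ due to $b$, the kernel of $\cF_{\dD}$ is a function $K(x,y)$ given by one contour integral. In Theorem \ref{thmMain} we prove that, with $z=\frac2a(|x||y|)^{a/2}$,
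\[
|K(x,y)|\leq C(1+z)^{q(\beta)-\nu},\qquad |B_{k,a}(x,y)|\leq C(1+z)^{q(2/a)-2\lambda/a},
\]
and that both exponents are attained. The set of parameters with a bounded kernel can have isolated points that depend on the group. For the dihedral group of order $2n$ with constant multiplicity $k>0$, for example, $B_{k,a}$ is bounded if and only if $a\leq n$ or $a=2n$.

Several ingredients come from earlier work. Summing the Bessel series against a Poisson kernel in the Laplace domain is the method of Constales, De Bie and Lian \cite{CDL}, also used in \cite{DY}. Contour integrals of our type are classical in diffraction on cones, see Ford \cite{Fo}. The first order system for the Dunkl kernel along a ray was used by R\"osler and de Jeu \cite{RJ} for regular arguments. Such systems were recently used near the walls by Langen \cite{La}, with one argument regular, and by Chang, Li, Wen and Wu \cite{CLWW}. We work with the Stieltjes transform of this system. That makes the estimates local in the angle, and uniform when both arguments are singular.

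The paper is arranged as follows. Section \ref{secPrelim} fixes notation. Section \ref{secKernel} derives the formula for the kernel. Section \ref{secStieltjes} bounds the Stieltjes transform that appears in it, from above and from below. Section \ref{secGrowth} proves the growth theorem and works out special cases. Section \ref{secConcl} lists some remaining questions.

\begin{remark}
Throughout, $m\geq2$, $k\geq0$, $a>0$, $b\in\mR$ and $c>-1$. The cases $m=1$ and $c<-1$ are discussed in Remark \ref{remRange}. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the root system, $m$, $k$ and $\beta$. They do not depend on the variables.
\end{remark}

\section{Preliminaries on Dunkl operators}\label{secPrelim}

Let $R\subset\mR^m$ be a reduced root system, not necessarily spanning, with $\ip{\alpha}{\alpha}=2$ for all roots. Let $R_+$ be a positive subsystem, $r_\alpha$ the reflection in $\alpha^\perp$, and $\cG$ the group these reflections generate. A vector is regular if it lies on no mirror $\alpha^\perp$. For a $\cG$-invariant function $k\geq0$ on $R$, the Dunkl operators are
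\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}k_\alpha\alpha_j\frac{f(x)-f(r_\alpha x)}{\ip{\alpha}{x}},
\]
and $\Delta_k=\sum_jT_j^2$. We write
\[
\gamma=\sum_{\alpha\in R_+}k_\alpha,\quad \mu=m+2\gamma,\quad w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k_\alpha},\quad \omega_k=\int_{\mS}w_k\,d\sigma .
\]
Then $\lambda=\mu/2-1$, and $\lambda=0$ only when $m=2$ and $k=0$. We also put
\[
q_0=\frac{m-2}{2}+\gamma_* .
\]
If $\lambda>0$, then $q_0>0$. Since $d(x,y)\leq2\gamma_*$, we have $q_0\leq q(\beta)\leq2q_0$.

We use three standard facts.

First, the Dunkl kernel $E_k(x,y)$ is the entire solution of $T_{j,x}E_k=y_jE_k$ with $E_k(0,y)=1$. It satisfies $E_k(x,y)=E_k(y,x)=E_k(gx,gy)$ for $g\in\cG$, and $E_k(\tau x,y)=E_k(x,\tau y)$. With $c_k=\int e^{-r^2/2}w_k\,dx$, the transform
\[
\cF_kf(y)=c_k^{-1}\int_{\mR^m} f(x)E_k(-ix,y)w_k(x)\,dx
\]
is unitary on $L^2(w_k\,dx)$, and $\cF_kT_j=iy_j\cF_k$ \cite{dJ}.

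Second, by R\"osler's positivity theorem \cite{Ro}, for $x,y\in\mS$ there is a probability measure $\varrho_{x,y}$ on $[-1,1]$ such that
\[
E_k(\tau x,y)=\int e^{\tau t}\,d\varrho_{x,y}(t),\qquad\tau\in\mC .
\]
It is the image of the representing measure of Dunkl's intertwining operator at $x$ under $\xi\mapsto\ip{\xi}{y}$. For $k=0$ it is the point mass at $\ip{x}{y}$.

Third, let $\cH_\ell$ be the space of homogeneous polynomials of degree $\ell$ in $\ker\Delta_k$. These spaces decompose $L^2(\mS,\omega_k^{-1}w_k\,d\sigma)$ orthogonally. The reproducing kernel of $\cH_\ell$ is $Z_\ell=\frac{\ell+\lambda}{\lambda}\int C_\ell^\lambda\,d\varrho_{x,y}$, where $C^\lambda_\ell$ is the Gegenbauer polynomial and a limit is taken if $\lambda=0$ \cite{DX}. Equivalently,
\[
Z_\ell=U_\ell-U_{\ell-2},\qquad U_\ell=\int C_\ell^{\lambda+1}(t)\,d\varrho_{x,y}(t),\qquad U_{-1}=U_{-2}=0 .
\]
Note that $U_\ell=O(\ell^{2\lambda+1})$ uniformly in $x$ and $y$.

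Our main object is the Stieltjes transform
\[
\Phi_s(u;x,y)=\int(u-t)^{-s}\,d\varrho_{x,y}(t),\qquad s>0 .
\]
We take principal powers for $u\notin(-\infty,1]$ and continue analytically around $[-1,1]$. Different branches differ by a constant factor of modulus one. So $|\Phi_s|$ is a continuous function on $\mC\setminus[-1,1]$, invariant under $u\mapsto\bar u$.

Finally, $\cC l$ is the complex Clifford algebra with relations $e_ie_j+e_je_i=-2\delta_{ij}$. We identify its elements with left multiplications and use the operator norm. For a unit vector $x$, multiplication by $\ux=\sum x_je_j$ is unitary and skew-adjoint. The operator $\cD_k=\sum e_jT_j$ satisfies $\cD_k^2=-\Delta_k$ and $\cD_k\ux+\ux\cD_k=-2\mE-\mu$ \cite{OSS}. The space of $\cC l$-valued homogeneous polynomials of degree $\ell$ in $\ker\cD_k$ is denoted by $\cM_\ell$.

\section{The kernel of the Fourier transform}\label{secKernel}

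\subsection{Reproducing kernels}

For $x,y\in\mS$ put $\Omega=-\uy\,\ux$. This element is unitary and $\Omega+\Omega^{-1}=2\ip{x}{y}$. Hence its eigenvalues are $e^{\pm i\varphi}$, where $\varphi=\arccos\ip{x}{y}$. For $k=0$ the next lemma is contained in \cite{DOSS2}.

\begin{lemma}\label{lemRepr}
The space $L^2(\mS,\omega_k^{-1}w_k\,d\sigma)\otimes\cC l$ is the orthogonal sum of the spaces $\cM_\ell$ and $\ux\cM_\ell$, $\ell\geq0$. The projections onto them have the kernels
\[
P_\ell=U_\ell-\Omega U_{\ell-1},\qquad Q_\ell=\Omega U_\ell-U_{\ell-1},
\]
where $x$ is the variable of integration.
\end{lemma}

\begin{proof}
For $M\in\cM_\ell$ we have $\cD_k(\ux M)=-(2\ell+\mu)M$, so $\ux M\in\cH_{\ell+1}\otimes\cC l$. If $H\in\cH_\ell\otimes\cC l$ and $\ell\geq1$, then $\cD_kH\in\cM_{\ell-1}$ and $H+(2\ell-2+\mu)^{-1}\ux\cD_kH\in\cM_\ell$. Thus $\cH_\ell\otimes\cC l=\cM_\ell+\ux\cM_{\ell-1}$. The sum is orthogonal, because $\ux$ is skew-adjoint and $\ux\cM_\ell\perp\cM_{\ell-1}$.

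It follows that $P_0=1$, $Q_\ell=-\uy P_\ell\ux$ and $P_\ell=Z_\ell-Q_{\ell-1}$. Since $\uy\,\Omega\,\ux=-1$, the formulas follow by induction.
\end{proof}

\subsection{The integral formula}

We recall the definition of $\cF_{\dD}$ from \cite[Sections 4 and 5]{DOSS}. It acts on $L^2(\mR^m,h(r)w_k\,dx)\otimes\cC l$, where $h(r)=r^{\frac a2+\frac{2b-1-c\mu}{1+c}}$. Put $x'=x/r$ and $s=(2/a)^{1/2}r^{a/2}$. In the notation (\ref{params}), the basis functions of \cite{DOSS} are constant multiples of
\begin{align*}
\phi_{2j,\ell}&=r^{-\frac{b}{1+c}}\,s^{\beta\ell}L_j^{\nu+\beta\ell}(s^2)\,e^{-s^2/2}\,M_\ell(x'),\\
\phi_{2j+1,\ell}&=r^{-\frac{b}{1+c}}\,s^{\beta\ell+1}L_j^{\nu+\beta\ell+1}(s^2)\,e^{-s^2/2}\,\ux'M_\ell(x'),
\end{align*}
with $M_\ell\in\cM_\ell$ and $L_j^\kappa$ the Laguerre polynomials. Note that $\nu>-1/2$. The transform is the unitary operator determined by
\[
\cF_{\dD}\phi_{j,\ell}=(-i)^je^{-i\pi\beta\ell/2}\phi_{j,\ell}.
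\]

For $x,y\in\mS$ and $\re v>0$ we define
\begin{equation}\label{defPsi}
\begin{aligned}
\Psi(v;x,y)&=2^{-\lambda}A(v)\,\Phi_{\lambda+1}(\cosh\beta v;x,y),\\
A(v)&=\sinh\frac{(\beta+1)v}{2}+\Omega\sinh\frac{(\beta-1)v}{2}.
\end{aligned}
\end{equation}
The branch of $\Phi_{\lambda+1}$ is the one that is positive for real $v$. Let $\cC$ be a contour in $\re v>0$ that comes from $+\infty-i\pi/2$ and goes to $+\infty+3i\pi/2$, with horizontal ends. For $z>0$ put
\begin{equation}\label{defS}
S(z;x,y)=\frac1{2\pi i}\int_{\cC}e^{-iz\cosh v}\,\Psi(v;x,y)\,dv .
\end{equation}
When $k=0$ the integrand is elementary, since then $\Phi_{\lambda+1}(u)=(u-\ip{x}{y})^{-m/2}$.

\begin{theorem}[The kernel]\label{thmKernel}
Let $z=\frac2a(|x||y|)^{a/2}$ and
\[
K(x,y)=\Gamma(\nu+1)\,e^{i\pi\nu/2}\,(z/2)^{-\nu}\,S(z;x',y').
\]
Then $K\to1$ as $z\to0$, uniformly in $x'$ and $y'$. For every square integrable $f$ with compact support in $\mR^m\setminus\{0\}$,
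\[
\cF_{\dD}f(y)=\frac{1}{a^\nu\Gamma(\nu+1)\omega_k}\int_{\mR^m}(|x||y|)^{-\frac b{1+c}}K(x,y)f(x)\,h(|x|)w_k(x)\,dx .
\]
\end{theorem}

\begin{proof}
Write $j_\kappa(z)=e^{-i\pi\kappa/2}J_\kappa(z)$. We first show that
\begin{equation}\label{series}
S=\sum_{\ell\geq0}\bigl(j_{\nu+\beta\ell}(z)P_\ell+j_{\nu+\beta\ell+1}(z)Q_\ell\bigr).
\end{equation}
Schl\"afli's integral \cite[\S6.2]{Wa}, with the variable shifted by $i\pi/2$, reads
\[
j_\kappa(z)=\frac1{2\pi i}\int_{\cC}e^{-iz\cosh v-\kappa v}\,dv .
\]
Put $\zeta=e^{-\beta v}$. Since $1-2\zeta t+\zeta^2=2\zeta(\cosh\beta v-t)$, the generating function of the Gegenbauer polynomials gives
\[
\sum_\ell\zeta^\ell U_\ell=(2\zeta)^{-\lambda-1}\Phi_{\lambda+1}(\cosh\beta v).
\]
Now use Lemma \ref{lemRepr} and $e^{-\nu v}=\zeta^{\lambda+1/2}e^{v/2}$. We find
\begin{equation}\label{gen}
\begin{aligned}
&\sum_\ell\bigl(e^{-(\nu+\beta\ell)v}P_\ell+e^{-(\nu+\beta\ell+1)v}Q_\ell\bigr)\\
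&\qquad=2^{-\lambda-1}\zeta^{-1/2}\bigl(e^{v/2}(1-\zeta\Omega)+e^{-v/2}(\Omega-\zeta)\bigr)\Phi_{\lambda+1}(\cosh\beta v)=\Psi(v).
\end{aligned}
\end{equation}
The series converges geometrically on $\cC$, so we may integrate it termwise. This proves (\ref{series}). By the inequality
\begin{equation}\label{bessel}
|J_\kappa(z)|\leq(z/2)^\kappa/\Gamma(\kappa+1),\qquad\kappa\geq-1/2,
\end{equation}
the series for $K$ converges uniformly for bounded $z$. Its limit at $z=0$ is $P_0=1$.

Next, the map $f\mapsto r^{b/(1+c)}f$ carries the radial part of the measure into
\[
r^{-\frac{2b}{1+c}}h(r)r^{\mu-1}dr=r^{a(\nu+1)-1}dr=(a/2)^\nu s^{2\nu+1}ds .
\]
For $\kappa\geq0$, the Hankel transform with kernel $(s\tilde s)^{-\nu}J_{\nu+\kappa}(s\tilde s)$ is unitary on $L^2(s^{2\nu+1}ds)$. It multiplies the basis function $s^\kappa L_j^{\nu+\kappa}(s^2)e^{-s^2/2}$ by $(-1)^j$. Hence $\cF_{\dD}$ acts as $e^{-i\pi\kappa/2}$ times this transform, with $\kappa=\beta\ell$ on the $\cM_\ell$-component and $\kappa=\beta\ell+1$ on the $\ux\cM_\ell$-component. For $f$ as in the statement, the sum over the components converges both in $L^2$ and locally uniformly. As $s\tilde s=z$, formula (\ref{series}) gives the result.
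\end{proof}

The scalar kernel fits the same pattern. Take $\beta=2/a$. By \cite{BKO}, see also \cite[Section 1.2]{TT},
\[
B_{k,a}(x,y)=\Gamma(\beta\lambda+1)e^{i\pi\beta\lambda/2}(z/2)^{-\beta\lambda}S^0(z;x',y'),\qquad S^0=\sum_{\ell\geq0}j_{\beta(\lambda+\ell)}(z)Z_\ell .
\]
The computation above gives
\begin{equation}\label{gen0}
\sum_\ell e^{-\beta(\lambda+\ell)v}Z_\ell=2^{-\lambda}\sinh(\beta v)\,\Phi_{\lambda+1}(\cosh\beta v).
\end{equation}
So $S^0$ is given by (\ref{defPsi}) and (\ref{defS}) with $A(v)$ replaced by $A^0(v)=\sinh\beta v$. For $\beta=1$ we have $A=A^0$, and both kernels equal $E_k(-izx',y')$. For $K$ this is the case $c=2/a-1$ solved in \cite{DOSS}.

\begin{remark}\label{remRange}
For $m=1$ only the terms with $\ell=0$ occur in (\ref{series}), and $K$ is the rank one Dunkl kernel with multiplicity $\beta k$.

The range $c<-1$ contains no new operators. Indeed, $\dD=r^{-a/2}\ux'((1+c)\mE+b+\Gamma_k)$, where $\Gamma_k=-\ux\cD_k-\mE$ satisfies $\Gamma_k\ux'=\ux'(\mu-1-\Gamma_k)$. Conjugation by $\ux'$ therefore turns $\dD$ into the negative of the operator with parameters $(a,1-\mu-b,-2-c)$.
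\end{remark}

\section{The Stieltjes transform}\label{secStieltjes}

\subsection{A first order system}

Fix $x,y\in\mS$. For $g\in\cG$ put $t_g=\ip{gx}{y}$, so that
\begin{equation}\label{edge}
t_g-t_{r_\alpha g}=\ip{\alpha}{gx}\ip{\alpha}{y}.
\end{equation}
On $\mC^{\cG}$, with its Euclidean norm, consider the symmetric matrices
\[
\Lambda=\operatorname{diag}(t_g),\qquad (\cA Y)_g=\sum_{\alpha\in R_+}k_\alpha Y_{r_\alpha g},\qquad L=\gamma-\cA .
\]
The eigenvalue equation of $E_k$ in the radial direction says that the vector $\bE(\tau)=(E_k(\tau gx,y))_{g\in\cG}$ satisfies
\begin{equation}\label{odeE}
\tau\bE'(\tau)=(\tau\Lambda-L)\bE(\tau).
\end{equation}
Let $\bPhi_s(u)=(\Phi_s(u;gx,y))_{g\in\cG}$. For $\im u>0$ we have
\begin{equation}\label{laplacePhi}
\bPhi_s(u)=\frac{e^{-i\pi s/2}}{\Gamma(s)}\int_0^\infty\tau^{s-1}e^{i\tau u}\,\bE(-i\tau)\,d\tau .
\end{equation}
An integration by parts, together with $\bPhi_s'=-s\bPhi_{s+1}$, turns (\ref{odeE}) into
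\begin{equation}\label{okubo}
s(u-\Lambda)\bPhi_{s+1}=(s-L)\bPhi_s,\qquad (u-\Lambda)\bPhi_s'=(L-s)\bPhi_s .
\end{equation}

We follow this system down a vertical line $u=p+i\eta$. At height $\eta$, only the points $t_g$ within distance $\eta$ of $p$ matter. Accordingly we put
\[
\cG(\eta)=\{g\in\cG:|t_g-p|\leq\eta\},\qquad n(\eta)=\max_{g\in\cG(\eta)}\ \sum_{\alpha\in R_+:\ r_\alpha g\in\cG(\eta)}k_\alpha,
\]
with $n(\eta)=0$ if $\cG(\eta)$ is empty.

\begin{lemma}\label{lemGrowth}
Let $0<\eta_1\leq\eta_2$ and $\kappa>0$. Suppose that $s-\gamma+n(\eta)\leq\kappa$ for $\eta_1<\eta<\eta_2$. Then
\[
\|\bPhi_s(p+i\eta_1)\|\leq C(\eta_2/\eta_1)^\kappa\,\|\bPhi_s(p+i\eta_2)\|,
\]
where $C$ depends only on $R$, $k$, $s$ and $\kappa$. If $\cG(\eta)$ is empty for $\eta_1<\eta<\eta_2$, the same holds with $\kappa=0$.
\end{lemma}

\begin{proof}
Let $\Pi_\eta$ be the projection onto the coordinates in $\cG(\eta)$, and let $l=|p-t_g|$. Then
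\[
\Bigl|\frac{i}{p+i\eta-t_g}\Bigr|\leq\frac1l\quad(\eta<l),\qquad
\Bigl|\frac{i}{p+i\eta-t_g}-\frac1\eta\Bigr|\leq\frac l{\eta^2}\quad(\eta\geq l).
\]
Each bound has integral at most $1$ over its range. Use $\tau=\log(\eta_2/\eta)$ as the variable. By (\ref{okubo}), the vector $Y=\bPhi_s(p+i\eta)$ satisfies
\[
\frac{dY}{d\tau}=\Pi_\eta(s-L)Y+N(\tau)Y,\qquad\int\|N(\tau)\|\,d\tau\leq C .
\]

Consider first the equation without $N$, on an interval where $\Pi_\eta=\Pi$ is constant. The part $(1-\Pi)Y$ is constant there. The part $\Pi Y$ solves an equation with matrix $\Pi(s-\gamma+\cA)\Pi$ and a constant forcing term of size $O(\|(1-\Pi)Y\|)$. The symmetric matrix $\Pi\cA\Pi$ has nonnegative entries and row sums at most $n(\eta)$. So the eigenvalues of $\Pi(s-\gamma+\cA)\Pi$ are at most $\kappa$. As $\kappa>0$, the propagator from $\tau'$ to $\tau>\tau'$ has norm at most $Ce^{\kappa(\tau-\tau')}$.

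There are at most $|\cG|+1$ such intervals, so this bound holds on the whole range with a larger $C$. Duhamel's formula and Gronwall's inequality absorb the term $NY$. If $\Pi_\eta=0$ throughout, the propagator is the identity and we can take $\kappa=0$.
\end{proof}

\subsection{Pairs of points near the mirrors}

To bound $n(\eta)$ we move a pair of points onto nearby mirrors. The loss in their inner product must be linear in $\eps$, even though the points themselves may have to move by $\sqrt\eps$.

We use Parrott's theorem \cite{Pa}. It says that if a $2\times2$ block matrix has one unspecified block, and its specified block row and block column have norm at most $\kappa$, then it has a completion of norm at most $\kappa$. Write $\Pi_X$ for the orthogonal projection onto a subspace $X$. Let $X_1\supset\dots\supset X_N$ and $Y_1\subset\dots\subset Y_N$ be subspaces of $\mR^m$ with $\|\Pi_{X_j}\Pi_{Y_j}\|\leq\kappa$ for all $j$. Then there is a matrix $M$ such that
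\begin{equation}\label{arveson}
\|M\|\leq\kappa,\qquad \Pi_{X_j}(1-M)\Pi_{Y_j}=0\quad\text{for all }j .
\end{equation}
This is a form of Arveson's distance formula \cite{Ar}. To obtain it, start with $M=\Pi_{X_1}$ on $Y_1$. Extend $M:Y_j\to X_1$ to $Y_{j+1}$ by Parrott's theorem, with $\Pi_{X_{j+1}}|_{Y_{j+1}}$ as the specified row. Finally put $M=0$ on $Y_N^\perp$.

\begin{lemma}\label{lemMirrors}
There are constants $C_1,\eps_0>0$ and a finite set $\Theta\subset[0,1]$, depending only on $R$, with the following property. For $x,y\in\mS$ and $0<\eps\leq\eps_0$ there exist $x^*,y^*\in\mS$ such that
\[
\ip{x^*}{y^*}\in\Theta,\qquad\ip{x^*}{y^*}\geq|\ip{x}{y}|-C_1\eps,
\]
and $\ip{\alpha}{x^*}\ip{\alpha}{y^*}=0$ for every root $\alpha$ with $|\ip{\alpha}{x}\ip{\alpha}{y}|\leq\eps$.
\end{lemma}

\begin{proof}
Let $R'$ be the set of these roots. Call a pair of unit vectors admissible if every root in $R'$ is orthogonal to at least one of them. For $l\geq0$ let $X(l)$ be the intersection of the mirrors $\alpha^\perp$ with $|\ip{\alpha}{x}|\leq l$, an empty intersection being $\mR^m$. Define $Y(l)$ in the same way from $y$. Since $R$ has finitely many subsets,
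\[
\dist(x,X(l))\leq Cl,\qquad\dist(y,Y(l))\leq Cl .
\]

For $l>0$, each root in $R'$ is orthogonal to $X(l)$ or to $Y(\eps/l)$. Taking $l=\sqrt\eps$ shows that admissible pairs exist if $\eps_0$ is small. Let $(x^*,y^*)$ be an admissible pair with maximal inner product $\kappa$. Then $\kappa\geq0$, because $(x^*,-y^*)$ is also admissible. The number $\kappa$ depends only on $R'$, so it lies in a finite set $\Theta$.

By maximality, $\|\Pi_{X(l)}\Pi_{Y(\eps/l)}\|\leq\kappa$ for all $l>0$. As $l$ grows, $X(l)$ decreases and $Y(\eps/l)$ increases. So (\ref{arveson}) gives a matrix $M$ with $\|M\|\leq\kappa$ and $\Pi_{X(l)}(1-M)\Pi_{Y(\eps/l)}=0$ for all $l>0$.

Let $0=l_0<l_1<\dots<l_N$ be the distinct numbers among $0$ and the $|\ip{\alpha}{x}|$, and put $l_{N+1}=2$. Since $x\in X(0)$, we have $x=\sum_{j=0}^Nx_j$, where
\[
x_j=\Pi_{X(l_j)}x-\Pi_{X(l_{j+1})}x\quad(j<N),\qquad x_N=\Pi_{X(l_N)}x .
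\]
Here $x_j\in X(l_j)$ and $|x_j|\leq Cl_{j+1}$. Choose $l\in[l_j,l_{j+1})$ with $l\geq l_{j+1}/2$. Then $X(l)=X(l_j)$, and so
\[
|\ip{x_j}{(1-M)y}|=|\ip{x_j}{(1-M)(y-\Pi_{Y(\eps/l)}y)}|\leq 2\cdot Cl_{j+1}\cdot C\eps/l\leq4C^2\eps .
\]
Summing over $j$ gives $|\ip{x}{y}|\leq|\ip{x}{My}|+C_1\eps\leq\kappa+C_1\eps$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{propUpper}
Let $\lambda>0$ and let $u$ range over a bounded subset of $\mC\setminus[-1,1]$. Put $\delta=\min_g|u-t_g|$. The following estimates hold uniformly in $x,y\in\mS$.
\begin{itemize}
\item[(i)] $\|\bPhi_\lambda(u)\|\lesssim\delta^{-2q_0}(\delta+|u^2-1|)^{q_0}$.
\item[(ii)] If $\beta\leq1$ and $0<\omega\leq|\re u|-\cos\beta\pi$, then $\|\bPhi_\lambda(u)\|\lesssim(\delta\omega)^{-q(\beta)}$.
\end{itemize}
\end{proposition}

\begin{proof}
By symmetry and continuity we may assume $\im u>0$. Put $p=\re u$ and $q=q(\beta)$. We apply Lemma \ref{lemGrowth} with $s=\lambda$, so we need bounds for
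\[
\kappa(\eta)=\lambda-\gamma+n(\eta)=\tfrac{m-2}2+n(\eta).
\]
Suppose $2\eta\leq\eps_0$ and $\cG(\eta)\neq\emptyset$, and let $g$ attain the maximum in $n(\eta)$. By (\ref{edge}), each root counted in $n(\eta)$ satisfies $|\ip{\alpha}{gx}\ip{\alpha}{y}|\leq2\eta$. Lemma \ref{lemMirrors}, applied to $gx$ and $y$, gives a pair with
\[
n(\eta)\leq d(x^*,y^*),\qquad \ip{x^*}{y^*}\in\Theta,\qquad\ip{x^*}{y^*}\geq|p|-C_2\eta,
\]
where $C_2=2C_1+1$. Fix $\eta_0\leq\eps_0/2$ so small that $\Theta$ contains no point of $[1-(C_2+1)\eta_0,1)$. For $\eta\leq\eta_0$ we conclude:
\begin{itemize}
\item $\kappa(\eta)\leq2q_0$ always;
\item $\kappa(\eta)\leq q_0$ if $\eta\geq1-|p|$, because then $x^*=y^*$;
\item in case (ii), $\kappa(\eta)\leq q$ if $C_2\eta<\omega$, because then $\ip{x^*}{y^*}>\cos\beta\pi$.
\end{itemize}
These bounds also hold when $\cG(\eta)$ is empty.

Let $\eta_1=\max(\im u,\delta/2)$, so that $\eta_1\asymp\delta$. The set $\cG(\eta)$ is empty for $\im u<\eta<\eta_1$. Hence $\|\bPhi_\lambda(u)\|\lesssim\|\bPhi_\lambda(p+i\eta_1)\|$. Trivially $\|\bPhi_\lambda(p+i\eta)\|\lesssim1$ for $\eta\geq\eta_0$, so we may assume $\eta_1<\eta_0$.

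For (i), put $\eta_2=\min(\eta_0,\max(\eta_1,1-|p|))$. Lemma \ref{lemGrowth} on $[\eta_2,\eta_0]$ and on $[\eta_1,\eta_2]$ gives the bound $\eta_2^{-q_0}(\eta_2/\eta_1)^{2q_0}$. This suffices, since $\eta_2\leq\delta+|u^2-1|$.

For (ii), put $\eta_2=\min(\eta_0,\max(\eta_1,\omega/C_2))$, so that $\eta_2\gtrsim\omega$. Since $2q_0\leq2q$, the same two steps give $\eta_2^{-2q}(\eta_2/\eta_1)^q\lesssim(\delta\omega)^{-q}$.
\end{proof}

\subsection{Lower bounds}

We start at regular points. The existence of the limit in the next lemma is due to R\"osler and de Jeu \cite{RJ}, who also evaluated it for $x$ and $y$ in the same chamber. We need its modulus for every pair of chambers.

\begin{lemma}\label{lemRegular}
Let $H(x,y)=(w_k(x)w_k(y))^{1/2}e^{-i\ip{x}{y}}E_k(ix,y)$. For regular $x,y\in\mR^m$, the limit $V(x,y)=\lim_{\tau\to+\infty}H(\tau x,y)$ exists locally uniformly, and $|V(x,y)|=c_k(2\pi)^{-m/2}$.
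\end{lemma}

\begin{proof}
Equation (\ref{odeE}) holds for all $x,y\in\mR^m$. It shows that $\bH(\tau)=(H(\tau gx,y))_g$ solves $\bH'=\tau^{-1}F(\tau)\bH$. The entries of $F$ are zero or of the form $k_\alpha e^{-i\tau\ip{\alpha}{gx}\ip{\alpha}{y}}$. All these frequencies are nonzero, so $F$ has a bounded primitive $F_1$. Then
\[
\bigl((1-F_1/\tau)\bH\bigr)'=\tau^{-2}(F_1-F_1F)\bH .
\]
Gronwall's inequality gives the convergence, uniformly on compact sets of regular pairs. In particular $V$ is continuous.

To find $|V|$ we apply $\cF_k$ to a wave packet. Fix a nonzero $\chi\in C_c^\infty(\mR^m)$. For large $N$ put
\begin{align*}
f_N(\xi)&=w_k(\xi)^{-1/2}\chi(\xi-Nx)e^{iN\ip{\xi}{y}},\\
G_N(\zeta)&=w_k(Ny+\zeta)^{1/2}\,\cF_kf_N(Ny+\zeta).
\end{align*}
The support of $f_N$ is at distance $\gtrsim N$ from the mirrors. Hence $(T_j-iNy_j)f_N$ is bounded in $L^2(w_k\,d\xi)$. By unitarity, $\|G_N\|_2=\|\chi\|_2$ and $\|\zeta_jG_N\|_2=O(1)$, these norms being taken for Lebesgue measure. Moreover,
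\[
|G_N(\zeta)|=c_k^{-1}\Bigl|\int\chi(\xi)e^{-i\ip{\xi}{\zeta}}\,\overline{H\bigl(N^2(x+\xi/N),\,y+\zeta/N\bigr)}\,d\xi\Bigr| .
\]
This tends locally uniformly to $c_k^{-1}|V(x,y)|\,|\int\chi(\xi) e^{-i\ip{\xi}{\zeta}}d\xi|$. The bound on $\zeta_jG_N$ prevents any loss of mass at infinity. The classical Plancherel theorem now gives $c_k^{-2}|V(x,y)|^2(2\pi)^m=1$.
\end{proof}

Near a singular pair, we combine this lemma with Lemma \ref{lemGrowth}, read as a lower bound at the larger height.

\begin{proposition}\label{propLower}
Let $x_0,y_0\in\mS$.
\begin{itemize}
\item[(i)] There are $c_0>0$ and unit vectors $x_\eps\to x_0$, $y_\eps\to y_0$ such that, as $\eps\to0^+$,
\[
\max_{g\in\cG}\bigl|\Phi_{\lambda+1}(\ip{x_\eps}{y_\eps}+ic_0\eps;\,gx_\eps,y_\eps)\bigr|\gtrsim\eps^{-m/2-d(x_0,y_0)} .
\]
\item[(ii)] For $1<u<2$ we have $\Phi_{\lambda+1}(u;x_0,x_0)\gtrsim(u-1)^{-m/2-d(x_0,x_0)}$.
\end{itemize}
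\end{proposition}

\begin{proof}
(i) Let $\cG_0$ be the subgroup fixing both $x_0$ and $y_0$. Let $\gamma_0$ be the sum of the $k_\alpha$ over the $\alpha\in R_+$ with $r_\alpha\in\cG_0$, and put $d=d(x_0,y_0)$. Then $d(x_0,x_0)+d(y_0,y_0)=d+\gamma_0$.

Choose regular vectors $\xi$ and $\zeta$ such that
\begin{alignat*}{2}
\ip{(g-1)\xi}{y_0}+\ip{(g-1)x_0}{\zeta}&\neq0&\qquad&\text{for }g\notin\cG_0,\\
\ip{(g-1)\xi}{\zeta}&\neq0&&\text{for }g\in\cG_0\setminus\{1\}.
\end{alignat*}
This is possible, as none of these polynomials in $(\xi,\zeta)$ vanishes identically. Let $x_\eps$ and $y_\eps$ be the normalizations of $x_0+\eps\xi$ and $y_0+\eps\zeta$. For small $\eps$ they are regular, and
\[
(w_k(x_\eps)w_k(y_\eps))^{1/2}\asymp\eps^{d+\gamma_0}.
\]

Take $p=\ip{x_\eps}{y_\eps}$. For a suitable $c_0>0$ and small $\eps$, we have $\cG(\eta)\subset\cG_0$ for $\eta\leq c_0\eps$, and $\cG(\eta)=\{1\}$ for $\eta\leq c_0\eps^2$. So $n(\eta)\leq\gamma_0$ in the first range and $n(\eta)=0$ in the second. Since $\lambda+1-\gamma=m/2$, Lemma \ref{lemGrowth} gives, for $\eta<c_0\eps^2$,
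\[
\eta^{m/2}\|\bPhi_{\lambda+1}(p+i\eta)\|\lesssim\eps^{m}\,\eps^{-m/2-\gamma_0}\,\|\bPhi_{\lambda+1}(p+ic_0\eps)\| .
\]
On the other hand, by (\ref{laplacePhi}),
\[
|\Phi_{\lambda+1}(p+i\eta;x_\eps,y_\eps)|=\frac{\bigl|\int_0^\infty\tau^{m/2-1}e^{-\eta\tau}H(\tau x_\eps,y_\eps)\,d\tau\bigr|}{\Gamma(\lambda+1)(w_k(x_\eps)w_k(y_\eps))^{1/2}} .
\]
Keep $\eps$ fixed, multiply by $\eta^{m/2}$ and let $\eta\to0$. By Lemma \ref{lemRegular} and dominated convergence, the limit is $\asymp\eps^{-d-\gamma_0}$. Comparing the two estimates proves (i).

(ii) Take $x=y=x_0$ and put $f(u)=\Phi_{\lambda+1}(u;x_0,x_0)$. For $u>1$ all components of $\bPhi_{\lambda+1}(u)$ are positive. The component $g=r_\alpha$ equals $f$ when $\ip{\alpha}{x_0}=0$. So the component $g=1$ of (\ref{okubo}) gives
\[
(u-1)f'(u)\leq-\bigl(m/2+d(x_0,x_0)\bigr)f(u).
\]
Hence $(u-1)^{m/2+d(x_0,x_0)}f(u)$ is nonincreasing, and (ii) follows.
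\end{proof}

\section{The growth of the kernel}\label{secGrowth}

We can now prove the main result. Recall that $z=\frac2a(|x||y|)^{a/2}$, and that $q$ is defined in (\ref{defq}).

\begin{theorem}[Exact growth]\label{thmMain}
Let $m\geq2$, let $R$ be any root system, and let $k\geq0$, $a>0$ and $c>-1$. Then for all nonzero $x,y\in\mR^m$,
\[
|K(x,y)|\lesssim(1+z)^{q(\beta)-\nu},\qquad|B_{k,a}(x,y)|\lesssim(1+z)^{q(2/a)-2\lambda/a}.
\]
Both estimates are sharp:
\[
\limsup_{z\to\infty}\ z^{\nu-q(\beta)}\sup_{x',y'\in\mS}|K|>0,\qquad
\limsup_{z\to\infty}\ z^{2\lambda/a-q(2/a)}\sup_{x',y'\in\mS}|B_{k,a}|>0 .
\]
In particular, $K$ is bounded if and only if $q(\beta)\leq\nu$, and $B_{k,a}$ is bounded if and only if $q(2/a)\leq2\lambda/a$.
\end{theorem}

We treat the two kernels together. From now on $S$, $\Psi$ and $A$ refer to either case, $q=q(\beta)$, and $v=\sigma+i\theta$. By (\ref{bessel}), both kernels are bounded for bounded $z$. So we must show that $\sup_{x,y\in\mS}|S(z;x,y)|$ is $O(z^q)$, and is not $o(z^q)$, as $z\to\infty$. We will often use
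\[
|e^{-iz\cosh v}|=e^{z\sinh\sigma\sin\theta}.
\]

On the eigenspace $\Omega=e^{i\varphi}$, where $\varphi\in[-\pi,\pi]$ and $\cos\varphi=\ip{x}{y}$, one has
\begin{equation}\label{ampl}
A(v)=e^{i\varphi/2}\Bigl(e^{v/2}\sinh\frac{\beta v-i\varphi}2+e^{-v/2}\sinh\frac{\beta v+i\varphi}2\Bigr).
\end{equation}
Since $\cosh\beta v-\cos\varphi=2\sinh\frac{\beta v+i\varphi}2\sinh\frac{\beta v-i\varphi}2$, it follows that
\begin{equation}\label{poles}
\begin{aligned}
\frac{A(v)}{\cosh\beta v-\cos\varphi}&=\frac{e^{i\varphi/2}}2\sum_\pm\frac{e^{\pm v/2}}{\sinh\frac{\beta v\pm i\varphi}2},\\
\frac{A^0(v)}{\cosh\beta v-\cos\varphi}&=\frac12\sum_\pm\coth\frac{\beta v\pm i\varphi}2 .
\end{aligned}
\end{equation}

\subsection{Proof of the upper bound when $\lambda>0$}

Put $\varphi_g=\arccos t_g$. Let $\rho=\rho(v)$ be the distance from $\beta v$ to the set
\[
\{i(\pm\varphi_g+2\pi j):g\in\cG,\ j\in\mZ\}.
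\]
Suppose that $0<\sigma\leq3$, and put $u=\cosh\beta v$. Then $\beta\sigma\leq\rho\lesssim1$. By (\ref{poles}) and the first equation in (\ref{okubo}),
\begin{equation}\label{psi1}
|\Psi(v)|\lesssim\rho^{-1}\|\bPhi_\lambda(u)\| .
\end{equation}

The numbers $a_\pm=|\sinh\frac{\beta v\pm i\varphi_g}2|$ satisfy $a_\pm\gtrsim\rho$. The addition formula gives $a_++a_-\gtrsim|\sinh\beta v|$. Since $|u-t_g|=2a_+a_-$, we get
\[
\delta=\min_g|u-t_g|\gtrsim\rho\,(\rho+|\sinh\beta v|).
\]
As $u^2-1=\sinh^2\beta v$, Proposition \ref{propUpper}(i) yields
\begin{equation}\label{univ}
\|\bPhi_\lambda(u)\|\lesssim\rho^{-2q_0}.
\end{equation}

For $\beta\leq1$ and $0\leq\theta\leq\pi$ we claim that also
\begin{equation}\label{refined}
\|\bPhi_\lambda(u)\|\lesssim\bigl(\rho\,(\rho+\sin\theta)\bigr)^{-q}.
\end{equation}
In view of (\ref{univ}) and $q_0\leq q$, it is enough to prove the bound $(\rho\sin\theta)^{-q}$ for $0<\theta<\pi$. We have $\delta\gtrsim\rho\sin\beta\theta$ and $|\re u|\geq\cos\beta\theta$. If $\beta=1$, apply Proposition \ref{propUpper}(ii) with $\omega=1$. If $\beta<1$, apply it with $\omega=\cos\beta\theta-\cos\beta\pi\gtrsim\pi-\theta$, and note that $\sin\beta\theta\gtrsim\theta$. In both cases $\delta\omega\gtrsim\rho\sin\theta$, which proves (\ref{refined}).

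Now let $z\geq1$. We choose the contour $\cC$ in (\ref{defS}) to consist of
\begin{itemize}
\item the arc $v=\sigma(\theta)+i\theta$, $0\leq\theta\leq\pi$, where $\sigma(\theta)=(z\sin\theta+\sqrt z)^{-1}$;
\item the segments $v=z^{-1/2}+\tau-i\tau$ and $v=z^{-1/2}+\tau+i(\pi+\tau)$, $0\leq\tau\leq\pi/2$;
\item horizontal rays from the outer ends of these segments to $+\infty$.
\end{itemize}

On the rays, $|\Psi|\lesssim e^{\sigma/2}$ by (\ref{gen}) and (\ref{gen0}), while $|e^{-iz\cosh v}|=e^{-z\sinh\sigma}$. They contribute $O(1)$.

On the segments, $|e^{-iz\cosh v}|\leq1$ and $\rho\gtrsim z^{-1/2}+\tau$. By (\ref{psi1}) and (\ref{univ}) they contribute at most a constant times
\[
\int_0^{\pi/2}(z^{-1/2}+\tau)^{-1-2q_0}d\tau\lesssim z^{q_0}\leq z^q .
\]

On the arc, $|e^{-iz\cosh v}|\lesssim1$ and $|\sigma'(\theta)|\leq1$. If $\beta\leq1$, we use (\ref{refined}) and
\[
\rho+\sin\theta\gtrsim z^{-1/2}+\sin\theta=(z\sigma)^{-1}.
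\]
If $\beta>1$, we use (\ref{univ}), $q=2q_0$ and $z\sigma\geq1/2$. In both cases (\ref{psi1}) gives
\[
|\Psi(v)|\lesssim z^q\sigma^q\rho^{-1-q}.
\]
Also $\rho\gtrsim\sigma+\min_j|\theta-\theta_j|$, where $\theta_j$ runs over $0$, $\pi$ and the points of the form $(\pm\varphi_g+2\pi l)/\beta$, $l\in\mZ$, in $[0,\pi]$. The number of these points is bounded. So it remains to check that
\[
\int_0^\pi\frac{\sigma(\theta)^q\,d\theta}{(\sigma(\theta)+|\theta-\theta_j|)^{1+q}}\lesssim1 .
\]
Where $|\theta-\theta_j|\leq\frac12(\sin\theta_j+z^{-1/2})$, we have $\sigma(\theta)\asymp\sigma(\theta_j)$. This part of the integral is $O(1)$ because $q>0$. Elsewhere $|\theta-\theta_j|\geq\frac12z^{-1/2}$ and $\sigma\leq z^{-1/2}$. That part is at most $2z^{-q/2}\int_{z^{-1/2}/2}^\infty\tau^{-1-q}d\tau=O(1)$. Hence $|S|\lesssim z^q$. \qed

\subsection{Proof of the upper bound when $\lambda=0$}

Here $m=2$, $k=0$ and $q=0$, and $\Psi$ is the meromorphic function (\ref{poles}). Each of its two terms has simple poles on the imaginary axis, spaced by $2\pi/\beta$, with uniformly bounded residues.

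Let $z\geq4$. Choose $\theta_0$ and $\theta_1$ with $|\theta_0|\leq z^{-1/2}$ and $|\theta_1-\pi|\leq z^{-1/2}$, such that $i\theta_0$ and $i\theta_1$ are at distance $\gtrsim z^{-1/2}$ from the poles. Deform $\cC$ into the contour made of the segments
\[
v=i\theta_0+(1-i)\tau,\qquad v=i\theta_1+(1+i)\tau,\qquad|\tau|\leq1,
\]
the vertical segment joining their left ends, and horizontal rays from their right ends to $+\infty$.

A bounded number of poles is crossed. Each contributes $O(1)$, since $|e^{-iz\cosh v}|=1$ on the imaginary axis. The vertical segment and the rays lie where $\sinh\sigma\sin\theta\leq-|\sinh\sigma|\sin\frac12$, and they also contribute $O(1)$. On the two slanted segments, $|\Psi|\lesssim z^{1/2}$ and $|e^{-iz\cosh v}|\lesssim e^{-c_1z\tau^2}$ for some $c_1>0$. Hence $|S|\lesssim1$. \qed

\subsection{Proof of sharpness}

Suppose that $\sigma>0$ and $0<\theta<\pi$. The Laplace transform of the Bessel function \cite[\S13.2]{Wa} can be written as
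\[
\int_0^\infty e^{iz\cosh v}j_\kappa(z)\,dz=\frac{ie^{-\kappa v}}{\sinh v},\qquad\kappa>-1 .
\]
Summing by (\ref{series}) and (\ref{gen}), or by (\ref{gen0}), we obtain
\begin{equation}\label{laplaceS}
\int_0^\infty e^{iz\cosh v}S(z;x,y)\,dz=\frac{i\Psi(v;x,y)}{\sinh v}.
\end{equation}
Termwise integration is justified by (\ref{bessel}) when $\sinh\sigma\sin\theta$ is large. The identity extends to the whole half-strip by analyticity, since $S$ grows at most polynomially.

Assume now that $\sup_{x,y}|S(z;x,y)|=o(z^q)$. Then (\ref{laplaceS}) gives
\begin{equation}\label{littleo}
\sup_{x,y\in\mS}|\Psi(\sigma+i\theta;x,y)|=o(\sigma^{-1-q})\qquad(\sigma\to0^+),
\end{equation}
uniformly for $\theta$ in compact subsets of $(0,\pi)$. We show that this is false.

\emph{The case $\beta>1$.} Take $x$ with $d(x,x)=\gamma_*$, and take $y=-x$ and $\theta=\pi/\beta$. Then $\Omega=-1$, so $A(v)=2\cosh\frac{\beta v}2\sinh\frac v2$. Both $A(v)$ and $A^0(v)$ have modulus $\asymp\sigma$. The measure $\varrho_{x,-x}$ is the reflection of $\varrho_{x,x}$, and $\cosh\beta v=-\cosh\beta\sigma$. So Proposition \ref{propLower}(ii) gives
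\[
|\Psi(v;x,-x)|\asymp\sigma\,\Phi_{\lambda+1}(\cosh\beta\sigma;x,x)\gtrsim\sigma^{1-m-2\gamma_*}=\sigma^{-1-q}.
\]
This contradicts (\ref{littleo}).

\emph{The case $\beta\leq1$.} Let $x_0,y_0$ attain the maximum in (\ref{defq}), and let $\varphi_0<\beta\pi$ be the angle between them. We may assume $\varphi_0>0$. Indeed, if $x_0=y_0$, then moving $y_0$ slightly does not decrease $d(x_0,y_0)$. Put $\theta_0=\varphi_0/\beta\in(0,\pi)$.

Take $x_\eps$ and $y_\eps$ from Proposition \ref{propLower}(i). We can solve $\cosh\beta v=\ip{x_\eps}{y_\eps}+ic_0\eps$ with $\sigma\asymp\eps$ and $\theta\to\theta_0$. Clearly $A^0(i\theta_0)=i\sin\varphi_0\neq0$.

The eigenvalue (\ref{ampl}) of $A(i\theta_0)$ is also nonzero, for every $\varphi\in[-\pi,\pi]$. Indeed, $e^{i\theta_0/2}$ and $e^{-i\theta_0/2}$ are linearly independent over $\mR$. So it could vanish only if both numbers $\sin\frac{\varphi_0\pm\varphi}2$ vanished, and this would force $\sin\varphi_0=0$. By compactness, $A(v)^{-1}$ is bounded for $v$ near $i\theta_0$, uniformly in $x,y\in\mS$. Therefore
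\[
\max_{g\in\cG}|\Psi(v;gx_\eps,y_\eps)|\gtrsim\eps^{-m/2-d(x_0,y_0)}\asymp\sigma^{-1-q}.
\]
This again contradicts (\ref{littleo}), and the proof of Theorem \ref{thmMain} is complete. \qed

\subsection{Special values of the parameters}

The case $a=2$ of Theorem \ref{thmMain} gives the optimal decay of the Dunkl kernel, uniformly in both arguments.

\begin{corollary}
Let
\[
\kappa=\min_{x,y\in\mS}\ \sum_{\alpha\in R_+:\ \ip{\alpha}{x}\ip{\alpha}{y}\neq0}k_\alpha .
\]
Then $|E_k(ix,y)|\lesssim(1+|x||y|)^{-\kappa}$ for all $x,y\in\mR^m$, and $\kappa$ cannot be increased.
\end{corollary}

\begin{proof}
We have $B_{k,2}(x,y)=E_k(-ix,y)$. Since $d(x,-y)=d(x,y)$, the angle condition in (\ref{defq}) is irrelevant for $\beta=1$. Hence $q(1)-\lambda=\max d-\gamma=-\kappa$.
\end{proof}

For spherical functions on symmetric spaces, exponents of this form go back to Duistermaat, Kolk and Varadarajan \cite{DKV}. The estimate of Langen \cite{La} gives faster decay, for a fixed regular $x$.

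\begin{corollary}\label{corEx}
\leavevmode
\begin{itemize}
\item[(i)] Let $k=0$. Then $K$ is bounded if and only if $\beta=1$ or $\beta\geq\frac{2m-3}{m-1}$. The kernel $B_{0,a}$ is bounded if and only if $m=2$, $a\leq1$ or $a=2$.
\item[(ii)] Let $1<a<2$. Then $B_{k,a}$ is bounded if and only if $a(m-2+2\gamma_*)\leq\mu-2$.
\item[(iii)] Let $m=2$, let $\cG$ be dihedral of order $2n\geq4$, and let $k>0$ be constant. Then $K$ is bounded if and only if $\beta\geq\frac{4k+1}{2nk+1}$. The kernel $B_{k,a}$ is bounded if and only if $a\leq n$ or $a=2n$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), $q(\beta)=\lambda$ for $\beta\leq1$ and $q(\beta)=2\lambda$ for $\beta>1$. In (ii), $2/a>1$. In (iii), $\lambda=nk$ and $\gamma_*=k$. Moreover, $d(x,y)>k$ exactly when $x$ and $y$ lie on different mirrors, and then $d(x,y)=2k$. The smallest angle between two such points is $\pi/n$. So $q(\beta)=k$ for $\beta\leq1/n$ and $q(\beta)=2k$ for $\beta>1/n$. In each case Theorem \ref{thmMain} gives the claim.
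\end{proof}

\begin{remark}
Consider the propagator $\exp(\frac{it}a(r^{2-a}\Delta_k-r^a))$ for $0<|t|<\pi$. The modulus of its kernel is a constant times $|\sin t|^{-1-2\lambda/a}|B_{k,a}|$, with $z$ replaced by $z/|\sin t|$ \cite[Section 1.2]{TT}. So the dispersive estimate from $L^1$ to $L^\infty$ holds exactly when $q(2/a)\leq2\lambda/a$. For $m\geq2$ it was obtained in \cite{TT} when $a\leq1$, and it was already known for $a=2$. By Corollary \ref{corEx}(iii), it can also hold for $a>2$ with $k\neq0$.
\end{remark}

\section{Conclusions and outlook for further research}\label{secConcl}

The kernel of $\cF_{\dD}$ is given by the single formula (\ref{defS}) for all $a>0$, $b\in\mR$, $c>-1$ and $k\geq0$. Its order at infinity, and that of $B_{k,a}$, is found by a finite computation in the arrangement of mirrors. For $\beta\leq1$ the order is decided by pairs of points at an angle less than $\beta\pi$. For $\beta>1$ it is decided by a most singular point and its antipode.

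We have not determined the best constant when the kernel is bounded. In particular, Theorem \ref{thmMain} does not say when $\sup|B_{k,a}|=1$, which is the question studied in \cite{GIT}. Our lower bounds hold along a sequence $z\to\infty$, and we do not give asymptotic expansions at fixed singular directions. Finally, we have used $k\geq0$ both for the measure $\varrho_{x,y}$ and in Lemma \ref{lemGrowth}. It would be interesting to know the exponent for negative or complex multiplicities.

\end{document}
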